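\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{ob}[te]{Observation}
\newtheorem{ex}[te]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\bm}{\bar\mu}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An exact Birkhoff--von Neumann theorem]{An exact Birkhoff--von Neumann theorem for strongly ergodic doubly stochastic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
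P\u aunescu and R\u adulescu proved that a doubly stochastic element is a sum of automorphisms up to an arbitrarily small error. We prove an exact theorem for averages. A strongly ergodic doubly stochastic measure is an average of automorphisms if and only if its atoms lie on countably many graphs of automorphisms. A converse shows that strong ergodicity is the right hypothesis. Without it, the exact formula still holds outside any prescribed complete section. We also construct a one-ended hyperfinite element of multiplicity $3$ that is not decomposable, answering a question of Bowen, Kun and Sabok.
\end{abstract}
\maketitle

By the Birkhoff--von Neumann theorem, each doubly stochastic matrix is an average of permutation matrices. On a probability space $(X,\mu)$ without atoms, matrices become measures on $X^2$ with both marginals equal to $\mu$, and permutations become measure preserving automorphisms. Sudakov \cite{Su} showed that such a measure is an average of automorphisms when it has a density. For singular measures this can fail, as Losert's extreme points show \cite{Lo}.

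P\u aunescu and R\u adulescu \cite{PR} studied the singular measures given by \emph{doubly stochastic elements} (DSE). These are matrices with entries in $\nz$, indexed by a countable measure preserving equivalence relation, whose rows and columns all sum to the same number $n$. Their main result \cite[Theorem 3.9]{PR} approximates each DSE in $L^1$ by sums of $n$ automorphisms. Related results, stated for edge colourings, are in \cite{CLP,To}, and Greb\'ik \cite{Gr} removed the invariance of the measure. The error cannot be dropped in general. Laczkovich \cite{La} for $n=2$, and Kun \cite{Ku} for every $n\geqslant3$, found elements that contain no automorphism at all. Kun also found a conditionally atomless measure with this property, refuting a conjecture of Gurel-Gurevich and Peled \cite{GP}.

Two positive results are closest to ours. Lyons and Nazarov \cite{LN} find one automorphism inside a uniformly expanding DSE. Bowen, Kun and Sabok \cite{BKS} show that a doubly stochastic function with hyperfinite, nowhere two-ended support lies in the closed convex hull of the automorphisms it contains.

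In this paper we obtain exact representations, for arbitrary real entries and also in the presence of a diffuse part.
\begin{enumerate}
\item A strongly ergodic doubly stochastic measure is an average of automorphisms if and only if its atoms lie on countably many graphs of automorphisms (Theorem \ref{main}). In particular, every strongly ergodic DSE is exactly $n$ times such an average.
\item The hypothesis is sharp in the following sense. A connected measure $\la$ with such atoms is strongly ergodic if and only if $(\la+\zeta)/2$ is an average of automorphisms for every $\zeta$ with such atoms (Theorem \ref{converse}).
\item For an arbitrary DSE, an exact representation by partial isomorphisms holds on all rows outside any prescribed complete section (Corollary \ref{section}). This implies the theorem of \cite{PR}.
\end{enumerate}
The first statement extends the connected case of Sudakov's theorem to singular measures. For DSE, it replaces the single automorphism of Lyons and Nazarov by a full representation, under a weaker hypothesis. It also shows that the conclusion conjectured in \cite{GP} holds for strongly ergodic diffuse measures.

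Our averages are integrals. We do not prove that a strongly ergodic DSE is a sum of exactly $n$ automorphisms. Section \ref{three} shows that this is a more rigid requirement, which can fail even where \cite{BKS} provides many automorphisms.

\section{Introduction}

\subsection{Preliminaries}

Throughout, $(X,\mu)$ is a standard probability space without atoms. All such spaces are isomorphic, so different ones may be used for the two coordinates of $X^2$. Sets and maps are Borel, and null sets are ignored. A \emph{partial isomorphism} is a measure preserving bijection $\vp:A\to B$ between subsets of $X$. We write $\Gamma_\vp$ for the image of $\mu|_A$ under $x\mapsto(x,\vp(x))$. When $A=X$ we call $\vp$ an \emph{automorphism}. The total variation of a measure $\xi$ is denoted by $\|\xi\|$.

A positive measure $\la$ on $X^2$ is \emph{doubly stochastic} if both marginals equal $\mu$, and \emph{doubly substochastic} if both are at most $\mu$. Its rows $\la_x$ and columns $\la^y$ are defined by
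\[\la=\int\delta_x\otimes\la_x\,d\mu(x)=\int\la^y\otimes\delta_y\,d\mu(y).\]
If $X$ is identified with the Cantor set, the doubly stochastic measures form a weakly compact metrisable set. On this set $\la\mapsto\la(A\times B)$ is continuous for all Borel $A,B$, because approximating $A$ and $B$ by clopen sets gives an approximation that is uniform in $\la$.

For a countable measure preserving equivalence relation $E$, let $[E]$ be its full group and $\nu$ its counting measure. As in \cite{PR}, a DSE $\Phi$ of \emph{multiplicity} $n$ is given by a function $M(\Phi):E\to\nz$ with all row and column sums equal to $n$. It is \emph{decomposable} if $M(\Phi)=\sum_{i=1}^n\chi(\gr\theta_i)$ for some $\theta_i\in[E]$. Equivalently, the $n$-regular bipartite multigraph defined by $M(\Phi)$ has a measurable proper edge colouring with $n$ colours. The measure $\la_\Phi=\frac1nM(\Phi)\nu$ is doubly stochastic.

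\subsection{Basic definitions}

\begin{de}
A measure $\la$ is a \emph{mixture of automorphisms} if it is the expectation of a random measure that is almost surely of the form $\Gamma_\theta$, with $\theta$ an automorphism. We write $\la=\Ex\,\Gamma_\theta$. Mixtures of partial isomorphisms are defined in the same way.
\end{de}

In this situation, any set of full $\la$-measure almost surely contains the graph of $\theta$.

\begin{de}
A doubly substochastic measure is \emph{diffuse} if almost all its rows and columns have no atoms. It is \emph{admissible} if it equals $f\nu+\la'$, where $\nu$ is the counting measure of a countable measure preserving equivalence relation $E$, $f\geqslant0$, and $\la'$ is diffuse.
\end{de}

So admissibility means that the atoms of rows and columns lie on countably many graphs of automorphisms. Note that $\la'(E)=0$. A doubly substochastic measure that is absolutely continuous with respect to an admissible one is admissible.

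\begin{p}\label{necessary}
A mixture of automorphisms is admissible.
\end{p}
\begin{proof}
Let $\la$ be a mixture. Choose countably many automorphisms such that the union of their graphs has the largest possible $\la$-measure, and let $E$ be the relation they generate. Then $\la(\gr\theta\setminus E)=0$ for every automorphism $\theta$. Also $\la|_E\ll\nu$, since a $\nu$-null subset of $E$ has a null projection.

Suppose that a non-null set of rows of $\la|_{E^c}$ have atoms. By the Lusin--Novikov theorem there is a map $g$, defined on a non-null set, with $(x,g(x))\notin E$ and $\la_x(\{g(x)\})>0$. As $\la(\gr g)>0$ and $\la$ is a mixture, some automorphism $\theta$ agrees with $g$ on a non-null set. Then $\la(\gr\theta\setminus E)>0$, a contradiction. Columns are treated in the same way.
\end{proof}

\subsection{Strong ergodicity}

Let $V$ be the disjoint union of two copies of $X$, whose points we call \emph{rows} and \emph{columns}. It carries the measure $\bm=\mu\oplus\mu$ of total mass $2$. For a function $p$ on $V$ put $\nabla p(x,y)=p(x)-p(y)$, where $x$ is read as a row and $y$ as a column. If $\la$ is doubly substochastic, $\nabla$ is a bounded operator from $L^2(V)$ to $L^2(\la)$. For $S\subset V$ put
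\[\cut(S)=\int|\nabla\chi_S|\,d\la,\]
and call $S$ \emph{invariant} if $\cut(S)=0$.

\begin{de}
A doubly stochastic measure is \emph{connected} if every invariant set is null or conull. It is \emph{strongly ergodic} if $\cut(S_k)\to0$ implies $\bm(S_k)\bm(V\setminus S_k)\to0$. These terms apply to a DSE $\Phi$ through $\la_\Phi$.
\end{de}

Strong ergodicity depends only on the null sets of $\la$. For $\la=f\nu$ it is the usual strong ergodicity of the equivalence relation generated on $V$ by the bipartite graph $\{f>0\}$.

\begin{ex}\label{gap}
Suppose that the Markov operator of $\la$ has norm $\sigma<1$ on the functions of mean zero. If $S$ consists of a set of rows of measure $a$ and a set of columns of measure $b$, then
\[\cut(S)\geqslant(a-b)^2+(1-\sigma)\big(a(1-a)+b(1-b)\big).\]
So $\la$ is strongly ergodic. Strong ergodicity is strictly weaker than spectral gap, see \cite{Sc}.
\end{ex}

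\begin{lemma}\label{weak}
Let $\la$ be connected, and let $\cut(S_k)\to0$ and $\bm(S_k)\to2c$. Then $\chi_{S_k}\to c$ weakly in $L^2(V)$. Moreover, a connected measure that is not singular to $\mu\otimes\mu$ is strongly ergodic.
\end{lemma}
\begin{proof}
A weak limit point $p$ of $(\chi_{S_k})_k$ satisfies $\nabla p=0$ in $L^2(\la)$. Its level sets are invariant, so it is constant, and the constant is $c$. If $0\neq\la_0\leqslant\la$ and $\la_0\ll\mu\otimes\mu$, then $\int|\nabla\chi_{S_k}|\,d\la_0\to2c(1-c)\|\la_0\|$. This forces $c\in\{0,1\}$.
\end{proof}

\section{A counter-example for multiplicity three}\label{three}

Bowen, Kun and Sabok ask in the introduction of \cite{BKS} whether every $n$-regular one-ended hyperfinite bipartite graphing has a measurable edge colouring with $n$ colours. We show that the answer is no. The example combines the Thue--Morse cocycle with the familiar fact that the three rows of a Latin square of order $3$ have the same sign.

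\begin{ex}\label{canopy}
Let $\Omega=\{0,1\}^\nz$, with the fair product measure and the shift $T$. For $k\geqslant1$ let $V_k$ be a copy of $\Omega\times\zz_3$ in which each $\Omega\times\{a\}$ has total mass $2^{-k}$. Let $V_0=\Omega$, with mass $1$, and let $(\omega,a)\in V_0$ stand for $\omega$, whatever $a$ is. For $k\geqslant0$ draw an edge
\[e_k(\omega,a)\quad\text{from }(\omega,a)\in V_k\text{ to }(T\omega,(-1)^{\omega_1}a)\in V_{k+1}.\]
Once $k$, $a$ and $\omega_1$ are fixed, these edges form a measure preserving bijection. The edges at $\omega\in V_0$ are the three $e_0(\omega,a)$. The edges at $(\omega,a)\in V_{k+1}$ are
\[e_k(0\omega,a),\qquad e_k(1\omega,-a),\qquad e_{k+1}(\omega,a).\]
The even levels and the odd levels both have mass $2$. Taking them as rows and columns, and normalising, we get a DSE of multiplicity $3$.
\end{ex}

\begin{te}
The graph of Example \ref{canopy} is hyperfinite and one-ended, and the DSE is not decomposable.
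\end{te}
\begin{proof}
The subgraph on $V_0\cup\dots\cup V_k$ has finite components, so the graph is hyperfinite. Each component of the whole graph consists of three copies of the one-ended binary tree, glued along their leaves. Any finite subset of it lies in a component $K$ of one of these subgraphs. Deleting $K$ leaves each of the three trees connected, and they are still glued at the remaining leaves. So there is one end.

Suppose that there is a measurable proper edge colouring by $\zz_3$, and let $c_k(\omega,a)$ be the colour of $e_k(\omega,a)$. The map $c_0(\omega,\cdot)$ is a bijection of $\zz_3$, so it is affine with slope $\sigma_0(\omega)=\pm1$. Assume that $c_k(\omega,\cdot)$ is affine with slope $\sigma_k(\omega)=\pm1$. The affine maps $a\mapsto c_k(0\omega,a)$ and $a\mapsto c_k(1\omega,-a)$ never agree, so their slopes are equal. Three distinct colours sum to zero, so $c_{k+1}(\omega,\cdot)$ is minus the sum of these two maps and has the same slope again. Therefore
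\[\sigma_{k+1}(\omega)=\sigma_k(0\omega)=-\sigma_k(1\omega).\]
It follows that every $\sigma_k$ has mean zero and that $\sigma_0(\omega)=(-1)^{\omega_1+\dots+\omega_k}\sigma_k(T^k\omega)$. So $\sigma_0$ has integral zero on every cylinder, which contradicts $|\sigma_0|=1$.
\end{proof}

\section{Main result}

We first write a measure approximately as an average of measures that look like permutations on a given finite partition. Strong ergodicity then lets us correct the marginals. The corrections are made in pairs and cancel on average, so iterating the procedure gives a martingale. Its limit is the random automorphism.

\subsection{Approximate decomposition}

For a finite partition $P$ of $X$, let $P(x)$ be the cell containing $x$.

\begin{de}
A \emph{$P$-graph} is a set of the form $\{(x,y):y\in a(x),\ x\in a'(y)\}$, where $a,a':X\to P$.
\end{de}

A $P$-graph is a finite union of rectangles. Each of its horizontal and vertical sections lies in a single cell.

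The next proposition plays the role that the approximation theorem of \cite{PR} would play for a DSE. To handle the diffuse part as well, we need a construction by a local random rule. It uses the classical halving of a bipartite graph along Euler trails \cite{Ga} (see \cite{CR} for a recent local version). Independent labels are imitated on a fine partition, in the spirit of \cite{AW}.

\begin{p}\label{approx}
Let $\eta$ be an admissible doubly stochastic measure, $P$ a finite partition and $0<\beta<1$. There are finitely many weights $w_i>0$ with sum $1$, and doubly substochastic measures $\xi_i$, such that each $\xi_i$ is carried by a $P$-graph, $\|\xi_i\|\geqslant1-\beta$ and $\sum_iw_i\xi_i\leqslant\eta$.
\end{p}
\begin{proof}
It is enough to find a random doubly substochastic measure $\xi$ with finitely many values, each carried by a $P$-graph, such that $\Ex\xi\leqslant\eta$ and $\Ex\|\xi\|>1-\beta^2/4$. Indeed, the event $\|\xi\|\geqslant1-\beta/2$ then has probability at least $1-\beta/2$. We condition on it and multiply $\xi$ by $1-\beta/2$.

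\emph{Step 1: a multigraph.} Write $\eta=f\nu+\eta'$ with $\eta'$ diffuse. For $C\in P$ put $r(x,C)=\eta'_x(C)$ and $r'(y,C)=(\eta')^y(C)$. Let $N=2^m$, $0<t<1$ and $q=(1-t)^m$. For $z>0$ put $[z]=q\lfloor Nz\rfloor/(Nz)\in[0,1]$. Define, $\eta$-almost everywhere,
\[h(x,y)=[f(x,y)]\ \text{ on }E,\qquad h(x,y)=[r(x,P(y))]\cdot[r'(y,P(x))]\ \text{ off }E.\]
Choose $m$ large, and then $t$ small, so that $\int h\,d\eta>1-\beta^2/4$.

Let $H$ be the multigraph on $V$ with $\lfloor Nf(x,y)\rfloor$ edges between the row $x$ and the column $y$. For each $C\in P$, add $\lfloor Nr(x,C)\rfloor$ half-edges marked $C$ at the row $x$, and $\lfloor Nr'(y,C)\rfloor$ half-edges marked $C$ at the column $y$. A half-edge has only one end, and it counts as an edge below. All degrees are at most $N$. Fix a Borel linear order on the edges.

\emph{Step 2: a random matching.} Label each edge with $m$ deletion bits, each equal to $1$ with probability $t$, and $m$ fair bits. For now all bits are independent. We perform $m$ rounds.

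In round $j$, group the surviving edges at each vertex into consecutive pairs, leaving at most one unpaired. Then discard the edges whose $j$-th deletion bit is $1$. The pairs link the remaining edges into chains, which are paths or cycles. Cycles have even length, because pairings at rows and at columns alternate along them. Discard all infinite chains. In a finite chain keep every second edge, keeping the least edge exactly when its $j$-th fair bit is $1$.

At most one edge of each pair survives, so after round $j$ all degrees are at most $2^{m-j}$. The output is therefore a matching. Chains are almost surely finite, so an edge that enters a round survives it with conditional probability $(1-t)/2$. Hence each edge is in the output with probability $q/N$. By induction on the rounds, the fate of an edge is almost surely determined by finitely many labels.

\emph{Step 3: finitely many labels.} Let $(Q_k)_k$ be a refining sequence of finite partitions of the edge set that separates points. Give all edges in a cell of $Q_k$ the same label, independently for different cells, and apply the same rule. We get a random Borel matching $M$ with finitely many values.

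Any finitely many edges lie in different cells for large $k$. So, as $k\to\infty$, the joint law of the outcome at finitely many vertices converges to the law of Step 2. In particular, outcomes in different components of $H$ become independent.

\emph{Step 4: the measure.} Let $u(x,C)=1/r(x,C)$ if $M$ contains a half-edge marked $C$ at the row $x$, and $u(x,C)=0$ otherwise. Define $u'(y,C)$ for columns in the same way. Both functions are bounded by $N$. Let $\chi_M$ be the characteristic function of the set of matched pairs $(x,y)\in E$, and put
\[\xi^0=\chi_M\,\nu+u(x,P(y))\,u'(y,P(x))\,\eta'.\]
This measure is carried by a $P$-graph: assign to each covered vertex the cell of its partner or the mark of its half-edge. For $\eta'$-almost every $(x,y)$, the row $x$ and the column $y$ are in different components of $H$. So the density of $\Ex\xi^0$ with respect to $\eta$, which is bounded by $N^2$, converges almost everywhere to $h$ as $k\to\infty$.

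Let $R$ and $R'$ be the densities of the two marginals of $\xi^0$. We have $R(x)\leqslant1$ unless $M$ contains a half-edge at $x$. If that half-edge is marked $C$, then
\[R(x)=\frac{I(x,C)}{r(x,C)},\qquad\text{where }I(x,C)=\int_Cu'(y,P(x))\,d\eta'_x(y).\]
The mean of $I(x,C)$ converges to a number that is at most $r(x,C)$. Since $\eta'_x$ has no atoms, two independent points with law proportional to $\eta'_x$ almost surely lie in different components. So the variance of $I(x,C)$ tends to $0$. By bounded convergence $\Ex\int(R-1)_+\,d\mu\to0$, and the same holds for $R'$.

Divide $\xi^0$ by $\max(1,R(x),R'(y))$. The result $\xi^1$ is doubly substochastic, and the mass lost is at most $\int(R-1)_+\,d\mu+\int(R'-1)_+\,d\mu$. Finally, obtain $\xi$ by dividing $\xi^1$ by $\max(1,d\,\Ex\xi^1/d\eta)$. Then $\Ex\xi\leqslant\eta$, and the further expected loss is at most $\|(\Ex\xi^0-\eta)_+\|$, which tends to $0$ because $h\leqslant1$. So $\Ex\|\xi\|\to\int h\,d\eta$, and a large $k$ gives the required measure.
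\end{proof}

\subsection{Correcting the marginals}

Strong ergodicity gives expansion only away from a small exceptional set, as in the local spectral gap of \cite{BIS}. In the next lemma the exceptional set is dealt with by discarding a little mass.

\begin{lemma}\label{correct}
Let $\la$ be strongly ergodic and $0<\ve,\delta<1$. There is $\beta>0$ with the following property. For any doubly substochastic $\xi,\xi'$ of mass at least $1-\beta$, there are measures $0\leqslant\alpha\leqslant\xi$ and $0\leqslant\alpha'\leqslant\xi'$ and a signed measure $\tau$ such that
\[\|\xi-\alpha\|\leqslant2\ve,\qquad\|\xi'-\alpha'\|\leqslant2\ve,\qquad|\tau|\leqslant\delta\la,\]
and both marginals of $\alpha-\alpha'+\tau$ vanish.
\end{lemma}
\begin{proof}
By strong ergodicity, $\kappa=\inf\{\cut(S):\ve\leqslant\bm(S)\leqslant1\}$ is positive. Let $\beta=\delta\kappa/4$.

For a signed measure $\sigma$ with bounded marginal densities, define $\partial\sigma\in L^2(V)$ by $\langle p,\partial\sigma\rangle=\int\nabla p\,d\sigma$. On rows this is the density of the first marginal, and on columns it is minus the density of the second. Put $g=\partial(\xi-\xi')$, so that $\|g\|_1\leqslant4\beta$. Let
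\[K=\big\{\partial(\rho-\rho'-\tau):0\leqslant\rho\leqslant\xi,\ 0\leqslant\rho'\leqslant\xi',\ \|\rho\|,\|\rho'\|\leqslant2\ve,\ |\tau|\leqslant\delta\la\big\}.\]
We have to show that $g\in K$; then $\alpha=\xi-\rho$ and $\alpha'=\xi'-\rho'$ are as required. In terms of densities, $K$ is the image of a bounded closed convex subset of $L^2(\xi)\oplus L^2(\xi')\oplus L^2(\la)$ under a bounded operator. So it is convex and weakly compact. By the Hahn--Banach theorem it suffices to find, for each $p\in L^2(V)$, an element $g'\in K$ with $\langle p,g\rangle\leqslant\langle p,g'\rangle$.

Adding a constant to $p$ does not change $\nabla p$, so assume that $0$ is a median of $p$. Let $t\geqslant0$ be the least number with $\bm(p>t)\leqslant\ve$ and $\bm(p<-t)\leqslant\ve$. For $0\leqslant s<t$, one of the sets $\{p>s\}$ and $\{p<-s\}$ has measure between $\ve$ and $1$. Hence
\[\int|\nabla p|\,d\la=\int_0^\infty\big(\cut\{p>s\}+\cut\{p<-s\}\big)\,ds\geqslant\kappa t.\]
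Write $p=p_1+p_2$, where $p_1$ is the truncation of $p$ to $[-t,t]$. With $\tau=-\delta\sgn(\nabla p)\la$ we get
\[\langle p_1,g\rangle\leqslant4\beta t=\delta\kappa t\leqslant-\int\nabla p\,d\tau.\]

Let $\rho$ be the restriction of $\xi$ to $\{\nabla p_2>0\}$, and $\rho'$ the restriction of $\xi'$ to $\{\nabla p_2<0\}$. The function $p_2$ vanishes outside a set of measure at most $2\ve$, so $\|\rho\|,\|\rho'\|\leqslant2\ve$. Both $p_1$ and $p_2$ are non-decreasing functions of $p$, so $\nabla p_2$ lies between $0$ and $\nabla p$. Therefore
\[\langle p_2,g\rangle=\int\nabla p_2\,d(\xi-\xi')\leqslant\int\nabla p_2\,d(\rho-\rho')\leqslant\int\nabla p\,d(\rho-\rho').\]
Adding the two estimates shows that $g'=\partial(\rho-\rho'-\tau)$ works.
\end{proof}

We can now split a measure exactly, while keeping a multiple of $\la$ inside each part for later use.

\begin{p}\label{split}
Let $\la$ be strongly ergodic, and let $\eta$ be an admissible doubly stochastic measure with $\eta\geqslant\delta\la$, where $0<\delta\leqslant1$. Let $P$ be a finite partition and $0<\ve<1/4$. Then $\eta$ is a finite convex combination of admissible doubly stochastic measures $\eta_i$ such that $\eta_i\geqslant\frac{\ve\delta}2\la$ and $\eta_i(Z_i)\geqslant1-4\ve$ for some $P$-graph $Z_i$.
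\end{p}
\begin{proof}
Take $\beta\leqslant\ve$ as in Lemma \ref{correct} for $\ve$ and $\ve\delta/2$. Take $w_i$ and $\xi_i$ from Proposition \ref{approx}, with $\xi_i$ carried by the $P$-graph $Z_i$. For $i<j$, the lemma applied to $\xi_i,\xi_j$ gives $\alpha_{ij}\leqslant\xi_i$, $\alpha_{ji}\leqslant\xi_j$ and $\tau_{ij}$. Put $\tau_{ji}=-\tau_{ij}$, $\alpha_{ii}=\xi_i$ and $\tau_{ii}=0$. The measures
\[\psi_{ij}=\alpha_{ij}-\alpha_{ji}+\tau_{ij}\]
have zero marginals, and $\psi_{ji}=-\psi_{ij}$. Define
\[\eta_i=\eta+(1-\ve)\sum_jw_j\psi_{ij}.\]
Both marginals of $\eta_i$ equal $\mu$, and $\sum_iw_i\eta_i=\eta$ by antisymmetry. Since $\sum_jw_j\alpha_{ji}\leqslant\sum_jw_j\xi_j\leqslant\eta$,
\[\eta_i\geqslant\ve\eta-\frac{\ve\delta}2\la+(1-\ve)\sum_jw_j\alpha_{ij}\geqslant\frac{\ve\delta}2\la+(1-\ve)\sum_jw_j\alpha_{ij}.\]
So $\eta_i$ is positive and $\eta_i(Z_i)\geqslant(1-\ve)(1-\beta-2\ve)\geqslant1-4\ve$. It is admissible because $\eta_i\leqslant\eta/w_i$.
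\end{proof}

\subsection{The exact decomposition}

\begin{te}\label{main}
A strongly ergodic doubly stochastic measure is a mixture of automorphisms if and only if it is admissible.
\end{te}
\begin{proof}
One direction is Proposition \ref{necessary}. For the other, let $\la$ be strongly ergodic and admissible. Identify $X$ with the Cantor set, and let $P_k$ be the partition into cylinders of length $k$.

Start from $\eta^0=\la$. Given $\eta^{k-1}$, apply Proposition \ref{split} with $P=P_k$ and $\ve=2^{-k-2}$, and let $\eta^k$ be one of the resulting parts, chosen at random according to the weights. Only finitely many cases occur at each stage. We obtain a martingale $(\eta^k)_k$ of doubly stochastic measures and random $P_k$-graphs $Z_k$, known at time $k$, with $\eta^k(Z_k)\geqslant1-2^{-k}$.

For each clopen rectangle $W$ the bounded martingale $\eta^k(W)$ converges almost surely. So $\eta^k$ almost surely converges weakly to a doubly stochastic measure $\eta^\infty$, and $\Ex\eta^\infty=\la$. The convergence holds on all Borel rectangles. Hence the conditional expectation of $\eta^\infty(Z_k)$ at time $k$ is $\eta^k(Z_k)$, and
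\[\Ex\sum_k\eta^\infty(X^2\setminus Z_k)\leqslant\sum_k2^{-k}<\infty.\]
By the Borel--Cantelli lemma, $\eta^\infty$ is almost surely carried by $Z=\liminf_kZ_k$.

If $(x,y),(x,y')\in Z$, then $P_k(y)=P_k(y')$ for all large $k$, so $y=y'$. The same holds with the coordinates exchanged. Thus $Z$ is the graph of a Borel injection $\theta$. As both marginals of $\eta^\infty$ equal $\mu$, the map $\theta$ is an automorphism and $\eta^\infty=\Gamma_\theta$.
\end{proof}

\begin{cor}
Let $f:E\to[0,1]$ have all row and column sums equal to $1$, and suppose that $f\nu$ is strongly ergodic. Then there is a random $\theta\in[E]$ with $f=\Ex\,\chi(\gr\theta)$. In particular, a strongly ergodic DSE of multiplicity $n$ satisfies
\[M(\Phi)=n\,\Ex\,\chi(\gr\theta),\]
and almost surely $M(\Phi)-\chi(\gr\theta)$ is the matrix of a DSE of multiplicity $n-1$.
\end{cor}
\begin{proof}
Write $f\nu=\Ex\,\Gamma_\theta$. Almost surely $\Gamma_\theta$ is carried by $\{f>0\}$, so $\theta\in[E]$ and $\Gamma_\theta=\chi(\gr\theta)\nu$.
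\end{proof}

\subsection{Arbitrary doubly stochastic elements}

Strong ergodicity can be replaced by any amount of slack, provided that every component has some. For a doubly substochastic measure, call a row or a column \emph{unsaturated} if the density of the marginal there is less than $1$.

\begin{te}\label{slack}
Let $\la$ be an admissible doubly substochastic measure. Suppose that every non-null invariant set contains a non-null set of unsaturated points. Then $\la$ is a mixture of partial isomorphisms.
\end{te}
\begin{proof}
We may assume $\la\neq0$, so that $s=1-\|\la\|$ lies in $(0,1)$. Let $\mu-\mu_1$ and $\mu-\mu_2$ be the marginals of $\la$; both $\mu_1$ and $\mu_2$ have mass $s$. Take a second copy $X'$ of $X$ and consider on $(X\sqcup X')^2$ the measure given in blocks by
\[\tilde\la=\begin{pmatrix}\la&\mu_1\otimes\mu\\ \mu\otimes\mu_2&(1-s)\,\mu\otimes\mu\end{pmatrix}.\]
After division by $2$ it is doubly stochastic and admissible.

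Let $S$ be invariant for $\tilde\la$. Because of the lower right block we may assume, passing to the complement if needed, that $S$ contains no rows or columns of $X'$. Because of the off-diagonal blocks it then contains no unsaturated points. As $S$ is invariant for $\la$, it is null. So $\tilde\la$ is connected, and it is strongly ergodic by Lemma \ref{weak}. Apply Theorem \ref{main} and restrict the random measure to the upper left block.
\end{proof}

\begin{cor}\label{section}
Let $\la$ be any admissible doubly stochastic measure, for instance $\la_\Phi$ for a DSE $\Phi$. Let $A$ be a set of rows that meets every non-null invariant set in positive measure, and let $0<\ve<1$. Then there is a random partial isomorphism $\vp$, whose domain almost surely contains $X\setminus A$, such that
\[\Ex\,\Gamma_\vp=(1-\ve\chi_A(x))\,\la.\]
\end{cor}
\begin{proof}
The measure on the right has the same invariant sets as $\la$, and the rows in $A$ are unsaturated. So Theorem \ref{slack} applies. Comparing first marginals gives the claim about the domain.
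\end{proof}

\begin{ob}
If $\la$ is connected, $A$ can be any non-null set. For every DSE, the choice $A=X$ gives a partial isomorphism inside $\Phi$ with domain of measure at least $1-\ve$. This is the statement from which \cite[Theorem 3.9]{PR} is deduced there by induction on the multiplicity. By the examples of \cite{La,Ku}, the corollary is false for $\ve=0$.
\end{ob}

\section{A converse}

A measure can be a mixture without being strongly ergodic, as $\Gamma_\theta$ shows. However, strong ergodicity survives when more mass is added. We show that for connected measures it is necessary for this stable form of the conclusion. The obstruction is built from potentials, following Kun \cite{Ku}; here the potentials must also be almost constant along a given measure. They come from the asymptotic independence of almost invariant sets, as in \cite{JS}.

\begin{lemma}\label{potential}
Let $\la$ be connected and not strongly ergodic. Let $Q$ be a finite partition of $X$, $L\geqslant2$ and $\gamma>0$. There is $p:V\to\{1,\dots,L\}$ with $\int|\nabla p|\,d\la<\gamma$ that is uniformly distributed on each cell of $Q$, both among rows and among columns.
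\end{lemma}
\begin{proof}
Take sets with $\cut(S_k)\to0$ and $\bm(S_k)\to2c$, where $0<c<1$. By Lemma \ref{weak}, $\bm(B\cap S_k)\to c\,\bm(B)$ for each fixed $B\subset V$. Fix $j$ and choose $k_1,\dots,k_j$ one after another, each large enough. The vector $(\chi_{S_{k_1}},\dots,\chi_{S_{k_j}})$ then takes different values at $x$ and $y$ only for a set of pairs of arbitrarily small $\la$-measure. On each cell of rows or columns, its law is arbitrarily close to that of $j$ independent coins of bias $c$.

For large $j$, the outcomes of these coins can be grouped into $L$ classes with probabilities arbitrarily close to $1/L$. Let $p$ be the number of the class, changed on a small set so that the distributions become exactly uniform. A change on a set of measure $z$ increases $\int|\nabla p|\,d\la$ by at most $Lz$.
\end{proof}

\begin{te}\label{converse}
For a connected admissible doubly stochastic measure $\la$, the following are equivalent:
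\begin{enumerate}
\item $\la$ is strongly ergodic;
\item $(\la+\zeta)/2$ is a mixture of automorphisms for every admissible doubly stochastic $\zeta$;
\item $(\la+\zeta)/2$ is a mixture of automorphisms for every diffuse doubly stochastic $\zeta$.
\end{enumerate}
\end{te}
\begin{proof}
Under (1) the measure $(\la+\zeta)/2$ is strongly ergodic, so Theorem \ref{main} gives (2). Clearly (2) implies (3). Assume now that $\la$ is not strongly ergodic.

Call a function $X\to\{\pm1\}$ of mean zero a \emph{sign}. Fix a sign $b$ and a sequence of signs $(s_n)_n$ such that each sign is the $L^1$-limit of a subsequence. Put $o_n(x,y)=s_n(x)b(y)$ and $L_n=2^{n^2}$.

\emph{Step 1: construction.} We define doubly stochastic measures $\zeta_n$, starting from $\zeta_0=\mu\otimes\mu$. Each has a density that is constant on the products of cells of some finite partition, and each row of $\zeta_n$ gives mass $1/2$ to $\{b=1\}$.

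Given $\zeta_{n-1}$, choose a finite partition $Q_n$ with the following properties.
\begin{itemize}
\item The density of $\zeta_{n-1}$ is constant on products of cells.
\item Every row and every column of $\zeta_{n-1}$ gives mass at most $1/n$ to each cell.
\item The signs $b$ and $s_n$ are constant on cells.
\item If $n>1$, then $Q_n$ refines $Q_{n-1}$, and the restrictions of the previous potential $p_{n-1}$ to rows and to columns are constant on cells.
\end{itemize}
Take $p_n$ from Lemma \ref{potential} for $Q_n$, $L_n$ and $\gamma=2^{-n}$. Put
\[\zeta_n'=L_n\,\chi\{\nabla p_n=o_n\}\,\zeta_{n-1}.\]
For a row $x$ and a cell $B\in Q_n$, let $o$ be the value of $o_n(x,\cdot)$ on $B$. Then $(\zeta'_n)_x(B)=(\zeta_{n-1})_x(B)$ if $1\leqslant p_n(x)-o\leqslant L_n$, and $(\zeta'_n)_x(B)=0$ otherwise. The analogous statement holds for columns. So $\zeta_n'$ is doubly substochastic, and mass is missing only where $p_n\in\{1,L_n\}$.

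Fix $e=\pm1$. A row with $p_n=1$ and $s_n=e$ misses mass $1/2$, all of it on $\{b=e\}$. Together these rows miss $1/(4L_n)$. The columns with $p_n=1$ and $b=e$ together miss
\[L_n^{-1}\,\zeta_{n-1}\{s_n(x)=-e,\ b(y)=e\}=1/(4L_n).\]
So we can fill both deficits by adding the product of the missing row and column measures, normalised to mass $1/(4L_n)$. At the level $p_n=L_n$ we do the same for the rows with $s_n=-e$ and the columns with $b=e$. Adding these four measures to $\zeta_n'$ gives a measure $\zeta_n$ with the required properties. The added part has mass $1/L_n$ and is carried by $\{\nabla p_n=0\}$.

\emph{Step 2: the limit.} Let $\zeta$ be a weak limit point of $(\zeta_n)_n$. Suppose that $F\geqslant0$ is a finite linear combination of characteristic functions of rectangles, and that $F(x,\cdot)$ is constant on the cells of $Q_n$ for every $x$. For $k\geqslant n$, Step 1 gives $\int F\,d\zeta_k\leqslant\int F\,d\zeta_{k-1}+\|F\|_\infty/L_k$. Hence
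\begin{equation}\label{later}
\int F\,d\zeta\leqslant\int F\,d\zeta_{n-1}+\|F\|_\infty\sum_{k\geqslant n}L_k^{-1}.
\end{equation}
The same holds with the coordinates exchanged.

Apply \eqref{later} to the characteristic function of $\{y\in a(x)\}$, where $a(x)\in Q_n$ is a cell of largest $\zeta_x$-measure. It shows that the largest atom of $\zeta_x$ has average mass at most $1/n+\sum_{k\geqslant n}L_k^{-1}$ for every $n$. The same is true for columns, so $\zeta$ is diffuse.

Next apply \eqref{later}, with $n+1$ in place of $n$, to $F=|\nabla p_n-o_n|\leqslant L_n$:
\[\int|\nabla p_n-o_n|\,d\zeta\leqslant L_n^{-1}+L_n\sum_{k>n}L_k^{-1}\leqslant2^{-n}+4^{-n}.\]
Recall that $\int|\nabla p_n|\,d\la<2^{-n}$. Let $Z$ be the set where $\nabla p_n\neq0$ for all large $n$. The functions involved take integer values, so the Borel--Cantelli lemma gives $\zeta(Z)=1$ and $\la(Z)=0$. For $\eta=(\la+\zeta)/2$ we obtain
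\begin{equation}\label{summable}
\sum_n\int|\nabla p_n-o_n\chi_Z|\,d\eta<\infty.
\end{equation}

\emph{Step 3: the obstruction.} Suppose that $\eta=\Ex\,\Gamma_\theta$. Almost surely \eqref{summable} holds with $\Gamma_\theta$ in place of $\eta$. Also $\int\nabla p_n\,d\Gamma_\theta=0$, because $p_n$ has the same distribution on rows and on columns. Therefore $\int_Zo_n\,d\Gamma_\theta\to0$.

Along some subsequence, $s_n$ converges to the sign $b\circ\theta$. Along it $o_n\to1$ in $L^1(\Gamma_\theta)$, so $\Gamma_\theta(Z)=0$. Taking expectations contradicts $\eta(Z)=1/2$. Hence (3) fails.
\end{proof}

\section{Symmetric doubly stochastic elements}

A DSE $\Psi$ is \emph{symmetric} if $M(\Psi)(x,y)=M(\Psi)(y,x)$. It is then a regular multigraph on $X$. It generates a strongly ergodic relation on $X$ precisely when $\la_\Psi(A_k\times A_k^c)\to0$ implies $\mu(A_k)\mu(A_k^c)\to0$. Under this hypothesis, both approximation results of \cite[Section 4]{PR} have exact versions. The second one below was proved for expanding graphs by Thornton \cite{Th}.

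\begin{te}\label{symmetric}
Let $\Psi$ be a symmetric DSE that generates a strongly ergodic relation on $X$. Then $\la_\Psi$ is a mixture of automorphisms.
\end{te}
\begin{proof}
Put $\la=\la_\Psi$. Suppose first that $\la$ is carried by $(A\times A^c)\cup(A^c\times A)$ for some $A$. The restriction of $2\la$ to $A\times A^c$, with rows $A$ and columns $A^c$, is a strongly ergodic admissible doubly stochastic measure. Theorem \ref{main} gives a random isomorphism $\vp:A\to A^c$, and $\theta=\vp\cup\vp^{-1}$ is as required.

If there is no such $A$, we show that $\la$ is strongly ergodic. Otherwise there are sets $S_k$, with rows $A_k$ and columns $B_k$, such that $\cut(S_k)\to0$ and $\bm(S_k)\to2c$ for some $0<c<1$. Consider on $X$ the functions $h_k=\chi_{A_k}+\chi_{B_k}$ and $g_k=\chi_{A_k}-\chi_{B_k}$. By symmetry, $h_k(x)=h_k(y)$ and $g_k(x)=-g_k(y)$ with $\la$-probability tending to $1$.

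The hypothesis implies that $h_k$ is asymptotically constant, and the constant must be $1$. So $|g_k|\to1$ in measure. The products $g_kg_l$ are also almost invariant as $k,l\to\infty$, hence asymptotically equal to a constant $\pm1$. So $(g_k)_k$ is Cauchy in $L^1$ up to sign. A limit $g$ takes the values $\pm1$ and satisfies $g(x)=-g(y)$ $\la$-almost everywhere. Then $A=\{g=1\}$ is a set of the excluded kind.
\end{proof}

\begin{te}
Let $\Psi$ be as in Theorem \ref{symmetric}, of multiplicity $2n$ and with zero diagonal. There is a DSE $\Phi$ of multiplicity $n$ with $M(\Psi)(x,y)=M(\Phi)(x,y)+M(\Phi)(y,x)$.
\end{te}
\begin{proof}
Take as rows the unoriented edges of $\Psi$, and as columns the set $X\times\{1,\dots,n\}$. Both have mass $n$. Give weight $1/(2n)$ to the pair formed by an edge and a point $(x,i)$ whenever $x$ is an end of that edge. After normalisation, this defines an admissible doubly stochastic measure.

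If $\cut(S_k)\to0$, then the sets $A_k=\{x:(x,1)\in S_k\}$ are almost invariant for $\Psi$. Up to a set of measure tending to $0$, the set $S_k$ consists of $A_k\times\{1,\dots,n\}$ and the edges with an end in $A_k$. So the measure is strongly ergodic. Theorem \ref{main} gives a bijection that assigns each edge to one of its ends, with exactly $n$ edges assigned to each point. Orient each edge away from that end, and let $\Phi$ consist of the oriented edges.
\end{proof}

\section{Application to Hecke operators}

In \cite[Section 6]{PR} a Hecke operator $T$ of degree $n$, acting on $L^2$ of a fundamental domain $F$, is described by a symmetric DSE, and the approximation theorem is applied outside a small subset of $F$. Theorem \ref{symmetric} needs no exceptional set. Write $U_\theta$ for the unitary $h\mapsto h\circ\theta$.

\begin{cor}
If the DSE of $T$ generates a strongly ergodic relation on $F$, then
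\[T=n\,\Ex\,U_\theta,\]
where $\theta$ is a random automorphism of $F$ that sends almost every point to one of its Hecke points.
\end{cor}

By Example \ref{gap}, the same conclusion holds whenever the norm of $T$ on the functions of mean zero is less than $n$. This is the case for the classical operators $T_p$ of the modular group; see \cite{COU} for this bound and for bounds in higher rank.

\end{document}
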